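\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PE}{\textsf{PE}}
\newcommand{\OPT}{\textsf{OPT}}

\title{On the Optimal Speedup for Scheduling Overloaded Real-Time Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an overloaded real-time system, jobs with sizes, deadlines and values
arrive over time, and a preemptive scheduler tries to maximize the value
of the jobs that finish on time. How much faster must the machines of an
online scheduler be for it to gain as much as the offline optimum? In
terms of the ratio $\xi$ between the largest and smallest value per unit
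of size, the known bounds are $\Omega(\log\log\xi)$, by Chrobak et al.,
and $O(\log\xi)$, by Lam, Ngan and To.

We close this exponential gap and determine the leading constant: the
answer is $(1+o(1))\log_2\log_2\xi$ on any number of identical machines.
Our algorithm is deterministic and does not know $\xi$. It matches even
an optimum that is paid for partially executed jobs. The lower bound also
holds for randomized algorithms.

The same analysis shows that $\log_2\log_2\xi$ is the asymptotic speed
threshold for a constant competitive ratio when every job has its own
nondecreasing cost function.
\end{abstract}

\section{Introduction}

We consider preemptive scheduling on $m$ identical machines. A job $j$
has a release time $r_j$, a deadline $d_j$, a size $p_j>0$ and a
\emph{density} $w_j>0$. All of these are revealed at time $r_j$. A job may
be interrupted and resumed on any machine, but it runs on at most one
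machine at a time. In the \emph{standard model}, the scheduler gains the
value $w_jp_j$ if it completes $j$ by time $d_j$, and nothing otherwise.
In the \emph{metered model}, it gains $w_j$ for each unit of $j$ processed
by time $d_j$. The \emph{importance ratio} of an instance is
$\max_j w_j/\min_j w_j$, and $\xi$ denotes an upper bound on it. We write
$\log$ for the binary logarithm.

\subsection{Competitive Analysis with Speedup}

An online algorithm with speed $s$ processes $s$ units of size per unit of
time on each machine. It is \emph{1-competitive} if on every instance it
gains at least as much as an optimal offline schedule with speed $1$.

The \emph{loss} of a schedule is the total value of all jobs minus its
gain. A 1-competitive algorithm loses no more than the optimum. A
guarantee of a $1-\delta$ fraction of the optimal gain is much weaker,
since it allows losses when the optimum has none.

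\subsection{Previous and Related Results}

On one machine without speedup, the optimal deterministic competitive
ratio in the standard model is $(1+\sqrt\xi)^2$~\cite{Baruah,KS}. In the
metered model, ratio $e/(e-1)$ is achievable~\cite{Chrobak}.
Kalyanasundaram and Pruhs~\cite{KP} showed that any fixed speed above $1$
gives a constant ratio in the standard model. See Borodin et
al.~\cite{BHM} for a recent account of related throughput problems.

For 1-competitiveness, Lam, Ngan and To~\cite{LNT} proved that if all
densities are equal, speed $2$ suffices on one machine and speed $3$ on
several. For arbitrary densities they obtained speed $O(\log\xi)$. Koo et
al.~\cite{Koo} achieved constant speed when $d_j=r_j+p_j$ for all jobs.
Chrobak et al.~\cite{Chrobak} ruled out constant speed in general, with a
lower bound of $\Omega(\log\log\xi)$. We know of no later improvement of
either general bound. B\"ohm, Je\.z, Sgall and Vesel\'y~\cite{BJSV} recall
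the gap in their overview of resource augmentation. Their own results
concern a different problem, the transmission of packets without
deadlines over a jammed channel.

Minimizing the loss in the standard model is a special case of the
\emph{general scheduling problem} of Bansal and Pruhs~\cite{BP}, in which
each job pays a nondecreasing function of its completion time. Im, Moseley
and Pruhs~\cite{IMP} gave a constant-competitive algorithm on one machine
with speed $2+\delta$, provided all jobs pay multiples of one function of
their flow time. They also showed that no constant speed gives a constant
ratio for arbitrary job-dependent functions. Other restricted families of
functions are treated in~\cite{ALT}.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
$m$ and $s$ there is a deterministic online algorithm with speed $s$ that
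is 1-competitive, in both models, on instances with importance ratio at
most $\xi$, whenever $\xi\ge4$ and
\[
s\;\ge\;\log\log\xi+C(\log\log\xi)^{2/3}.
\]
Conversely, for every $m$ and in both models, a 1-competitive algorithm,
even a randomized one, needs speed at least
$\log\log\xi-\log\log\log\log\xi-O(1)$ as $\xi\to\infty$.
\end{theorem}

Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:local}
bounds the speed it needs, and Section~\ref{sec:gain} compares its gain
with the optimum. Section~\ref{sec:general} extends the method to
arbitrary cost functions. Section~\ref{sec:lb} gives the lower bounds, and
also determines the speed needed to lose at most $R$ times as much as the
optimum. We have not optimized the lower-order terms.

We build on two ideas of B\"ohm et al.~\cite{BJSV}. After the first packet
of a phase, their algorithm PrudentGreedy risks a packet only when the
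channel has already survived for as long as that packet needs. Similarly,
our jobs must earn their processing by surviving without being caught in
an overload. Second, their analysis cuts time at a monotone sequence of
\emph{critical times}, one for each packet size, and pays an additive
error for each cut. We use one critical time for each of the
$N\approx\log\xi$ density classes. For jobs with $d_j-r_j\le\lambda$ the
total error is then $O(N\lambda)$ per machine. In an interval of length
$x$, all jobs with $d_j-r_j\le x/N$ together therefore need only constant
speed. About $\log N$ scales of length remain, and each of them costs about
one unit of speed.

\section{Algorithm, Preliminaries, Notation}\label{sec:alg}

Instances are finite. The \emph{window} of $j$ is $I_j=[r_j,d_j]$, and
$\ell_j$ is its length. We assume $p_j\le\ell_j$: a larger job can be
ignored in the standard model and truncated to size $\ell_j$ in the
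metered model, without changing the optimal gain. The \emph{class} of $j$
is $c_j=\lfloor\log w_j\rfloor$. Let $N\le\log\xi+2$ be the number of
classes that occur. We order the jobs by release time, break ties
arbitrarily, and denote this order by $\preceq$. For a set $X$ of jobs, let
$v(X)=\sum_{j\in X}w_jp_j$.

Intervals are closed and bounded unless stated otherwise, and $|\cdot|$ is
the Lebesgue measure. A set of jobs has \emph{load at most $\sigma$} if,
for every interval $I$, those of its jobs whose windows lie in $I$ have
total size at most $\sigma m|I|$.

Fix an integer $q\ge4$ and put
\[
\eps=1/q,\qquad \gamma=1/\ln(4-8\eps)<3/2,\qquad z=1056q^2 .
\]
The \emph{radius} of $j$ at time $t$ is $g_j(t)=\max\{t-r_j,\,d_j-t\}$. For
$t\in I_j$ it lies between $\ell_j/2$ and $\ell_j$. The constant $\gamma$
is chosen so that
\begin{equation}\label{eq:gamma}
\int_{r_j}^{r_j+(1-2\eps)\ell_j}\frac{\gamma\,dt}{g_j(t)}
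=\gamma\bigl(\ln2+\ln(2-4\eps)\bigr)=1 .
\end{equation}

\subsection{Algorithm PrudentEDF (\PE)}

The algorithm maintains a set $Z$ of \emph{registered} jobs. A job is never
removed from $Z$, even after its deadline. An interval $I$ is
\emph{$i$-overloaded} if the registered jobs of class at least $i$ with
windows in $I$ have total size more than $(1+\eps)m|I|$. A job $j$ is
\emph{covered} if $I_j$ lies in a $c_j$-overloaded interval. A covered job
stays covered. A released job that is not covered is \emph{safe}; its
status at time $t$ is evaluated after all releases at $t$.

The algorithm converts jobs into \emph{pieces}, each with its own size and
window, and executes only pieces. Divide every window $I_j$ into $q$ equal
\emph{slots}, numbered $1,\dots,q$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm PrudentEDF (\PE)}
\begin{enumerate}[label=(\arabic*),nosep]
\item Handle releases in the order $\preceq$. Register a new job unless it
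is already covered.
\item During its slots $1,\dots,q-2$, and as long as it is safe, job $j$
\emph{earns} work at rate $\gamma p_j/g_j(t)$. The work earned in slot $h$
becomes a \emph{regular piece} whose window is slot $h+1$.
\item If $j$ is covered at the end of slot $q-2$, it is a \emph{candidate}
and takes part in the trial during slot $q-1$. If the trial completes it,
$j$ is \emph{rescued} and gets a \emph{rescue piece} of size $p_j$ whose
window is slot $q$.
\item Execute the pieces by EDF: run the $m$ pending pieces with the
earliest deadlines, or all of them if there are fewer. Break ties by a
fixed order.
\end{enumerate}}}
\end{center}

The \emph{trial} is a simulated schedule on $m$ machines of speed $z$. A
candidate enters it with its full size. It is \emph{eligible} during its
slot $q-1$ until the trial completes it, except that it ceases to be
eligible at the midpoint of that slot if the trial has not yet started it.
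Whenever the set of eligible jobs changes, the trial selects the best $m$
of them, or all if there are fewer, and runs them. It prefers higher
classes, and within a class it prefers jobs that it has already started.

Step~(2) is a delayed and reshaped form of the average-rate rule of Yao,
Demers and Shenker~\cite{YDS}. The trial is a variant of the density-based
rules of~\cite{KP,LMNY}, which also start a job only while it has enough
slack.

The pieces are determined online and do not depend on Step~(4). Suppose
that every piece finishes within its window. The windows of the pieces of
one job have disjoint interiors, so no job runs on two machines at once.
By~\eqref{eq:gamma}, every job that is not a candidate is completed, and
so is every rescued job. If a job finishes before its rescue piece does,
the rest of that piece is idle time.

We need two simple lemmas. The second is a standard covering fact.

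\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\rm(\roman*),nosep]
\item Let $j\in Z$ and let $I\supseteq I_j$ be an interval. The jobs
$k\in Z$ with $k\preceq j$, $c_k\ge c_j$ and $I_k\subseteq I$ have total
size at most $3m|I|$.
\item The registered jobs of any one class have load at most $3$.
\item The jobs that are safe at any one time have load at most $1+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Just before $j$ was registered, $I$ was not $c_j$-overloaded. The total in
(i) is therefore at most $(1+\eps)m|I|+p_j\le3m|I|$. For (ii), apply (i) to
the last registered job of the class whose window lies in $I$. For (iii),
note that safe jobs are registered. If those with windows in $I$ had total
size above $(1+\eps)m|I|$, a job of the lowest class among them would be
covered.
\end{proof}

\begin{lemma}\label{lem:cover}
A finite family of intervals with union $U$ has a pairwise disjoint
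subfamily of total length at least $|U|/2$.
\end{lemma}
\begin{proof}
Take a minimal subfamily with union $U$ and sort it by left endpoints. The
right endpoints increase as well. Nonconsecutive members are disjoint, as
otherwise a member between them would be redundant. Take the odd or the
even members, whichever have larger total length.
\end{proof}

\section{Local Analysis of the Speed}\label{sec:local}

\subsection{Critical Times and the Load Theorem}

We first bound the load of the regular pieces. For use in
Section~\ref{sec:general}, we allow the window of a job to grow over time.

\begin{definition}\label{def:scheme}
An \emph{earning scheme} consists of a set $E$ of jobs. Each $j\in E$ has
a class $c_j$, one of $N$ possible, and earns work during a period that
begins at $r_j$. At each time $t$ of this period it has a window
$I_j(t)=[r_j,d_j(t)]$ containing $t$, where $d_j(t)$ is nondecreasing. Let
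$\ell_j(t)=|I_j(t)|$ and $g_j(t)=\max\{t-r_j,\,d_j(t)-t\}$. The job earns at
rate $\gamma p_j/g_j(t)$, and at most $p_j$ in total. Some or all of the
earned work is divided into pieces. The scheme is \emph{prudent} if the
following conditions hold.
\begin{enumerate}[label=\rm(P\arabic*),nosep,leftmargin=3em]
\item For $j\in E$ and any interval $I\supseteq I_j(r_j)$, the jobs $k\in E$
with $k\preceq j$, $c_k\ge c_j$ and $I_k(r_k)\subseteq I$ have total size
at most $3m|I|$.
\item At any time $t$, the earning jobs, with their windows $I_j(t)$, have
load at most $1+\eps$.
\item If work earned by $j$ at time $t$ belongs to a piece with window
$[u,u']$, then $u-\eps\ell_j(t)\le t\le u$ and $u'-u\ge\eps\ell_j(t)$.
\end{enumerate}
\end{definition}

Step~(2) of \PE{} is a prudent scheme with constant windows. Indeed, (P1)
and (P2) follow from Lemma~\ref{lem:basic}, and (P3) holds by
construction. The next two lemmas apply to any prudent scheme.

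\begin{lemma}\label{lem:critical}
The jobs $j\in E$ with $r_j\in[a,b]$ and $\ell_j(r_j)\le\lambda$ have total
size at most $3m(b-a+N\lambda)$.
\end{lemma}
\begin{proof}
List these jobs in the order $\preceq$. Let $j_1$ be the last job of the
lowest class in the list, and let $X_1$ be the prefix ending with $j_1$.
Remove $X_1$ and repeat, obtaining $j_2,X_2$, and so on. The classes of
$j_1,j_2,\dots$ strictly increase, so there are at most $N$ groups. Define
the \emph{critical times} $C_0=a$ and $C_h=r_{j_h}$. They are nondecreasing
and at most $b$.

Every $k\in X_h$ satisfies $k\preceq j_h$, $c_k\ge c_{j_h}$ and
$I_k(r_k)\subseteq[C_{h-1},C_h+\lambda]$. By (P1) for $j_h$, the total size
of $X_h$ is at most $3m(C_h-C_{h-1}+\lambda)$. Sum over $h$.
\end{proof}

\begin{lemma}\label{lem:rate}
Let $0<\lambda\le\Lambda$. At any time $t$, the jobs with
$\lambda<\ell_j(t)\le\Lambda$ earn at total rate at most
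$2\gamma(1+\eps)m\bigl(1+\ln(2\Lambda/\lambda)\bigr)$.
\end{lemma}
\begin{proof}
Consider those of these jobs that earn at $t$. Their radii lie in
$(\lambda/2,\Lambda]$. Let $P(y)$ be the total size of those with radius at
most $y$. Their windows lie in $[t-y,t+y]$, so (P2) gives
$P(y)\le2(1+\eps)m\min\{y,\Lambda\}$. Consequently,
\[
\sum_j\frac{p_j}{g_j(t)}=\int_{\lambda/2}^\infty\frac{P(y)}{y^2}\,dy
\le2(1+\eps)m\left(\ln\frac{2\Lambda}{\lambda}+1\right).\qedhere
\]
\end{proof}

\begin{theorem}[Load Theorem]\label{thm:load}
The pieces of a prudent scheme have load at most
\[
\sigma(N,q)=12+2\gamma(1+\eps)^2\bigl(1+\ln(2N)\bigr)
+4\gamma(1+\eps)\bigl(1+\ln(2q)\bigr).
\]
Moreover, $\sigma(N,q)=(1+O(1/q))\log N+O(\log q)$, with absolute
constants.
\end{theorem}
\begin{proof}
Fix an interval $[a,b]$ of length $x>0$. Consider work earned by a job $j$
at time $t$ that belongs to a piece with window in $[a,b]$. By (P3),
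$\ell_j(t)\le qx$ and $t\in[a-\eps\ell_j(t),b]$. We split this work into
three parts.

\smallskip\noindent\textbf{Case (i): $\ell_j(t)\le x/N$.}
Here $\ell_j(r_j)\le x/N$, and $r_j\in[a-2x,b]$ since $t\in I_j(t)$. By
Lemma~\ref{lem:critical}, such jobs have total size at most
$3m(3x+x)=12mx$. Each of them earns at most its size.

\smallskip\noindent\textbf{Case (ii): $x/N<\ell_j(t)\le x$.}
Here $t\in[a-\eps x,b]$. Integrating the bound of Lemma~\ref{lem:rate} over
this interval gives at most $2\gamma(1+\eps)^2(1+\ln(2N))\,mx$.

\smallskip\noindent\textbf{Case (iii): $x<\ell_j(t)\le qx$.}
Here $t\in[a-x,b]$, and the same lemma gives at most
$4\gamma(1+\eps)(1+\ln(2q))\,mx$.

\smallskip
The three bounds add up to $\sigma(N,q)\,mx$. The last claim follows from
$2\gamma=(1+O(\eps))/\ln2$.
\end{proof}

\subsection{Meeting the Deadlines of the Pieces}

The following is a load test for EDF of the kind given by Baruah and
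Baker~\cite{BB}. We prove the version that we need.

\begin{lemma}\label{lem:edf}
Suppose that a finite set of pieces has load at most $\sigma$, and that the
size of each piece is at most $\kappa$ times the length of its window.
Then EDF with speed $s\ge\sigma+2\kappa$ meets all deadlines.
\end{lemma}
\begin{proof}
Suppose that a piece misses its deadline $d$. Delete all pieces with later
deadlines, which does not affect the others. Call a time \emph{free} if
fewer than $m$ pieces are pending; at such a time every pending piece
runs. Let $\varphi(t)$ be the measure of the free times in $[t,d]$. The
release time $t$ of the late piece satisfies
\begin{equation}\label{eq:free}
s\varphi(t)<\kappa(d-t).
\end{equation}
Let $a$ be the earliest release time that satisfies~\eqref{eq:free}.

Consider a piece released at $r<a$ and pending at $a$. Since $r$
violates~\eqref{eq:free}, we have $s(\varphi(r)-\varphi(a))>\kappa(a-r)$.
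Thus the piece received more than $\kappa(a-r)$ work before $a$, and less
than $\kappa(d-a)$ remains. Applied to the last released of these pieces,
the same inequality gives a free time at which all of them are pending.
Hence there are fewer than $m$ of them.

The work available in $[a,d]$ is therefore at most $(\sigma+\kappa)m(d-a)$.
The work done there is at least $sm(d-a-\varphi(a))>(s-\kappa)m(d-a)$. This
gives $s<\sigma+2\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:speed}
If $s\ge\sigma(N,q)+2z+2q$, then \PE{} finishes every piece within its
window.
\end{lemma}
\begin{proof}
If a rescue piece has its window in an interval $[a,b]$ of length $x$, the
trial processed its entire job within $[a-x,b]$. So the rescue pieces have
load at most $2z$. By Theorem~\ref{thm:load}, all pieces together have load
at most $\sigma(N,q)+2z$. Every piece of $j$ has size at most
$p_j\le\ell_j$ and a window of length $\ell_j/q$. Apply
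Lemma~\ref{lem:edf} with $\kappa=q$.
\end{proof}

\section{PrudentEDF Is 1-Competitive}\label{sec:gain}

Let $Q$ be the set of rescued jobs, and let $F$ be the set of the remaining
candidates, which we call \emph{failed}. Let $A$ be the set of all jobs
outside $F$. Under the assumption of Lemma~\ref{lem:speed}, \PE{} completes
every job of $A$. In this section $Z$ is the final set of registered jobs.

\begin{theorem}\label{thm:gain}
Suppose that a schedule with speed $1$ processes $o_j\in[0,p_j]$ units of
each job $j$ within its window. Then $v(A)\ge\sum_jw_jo_j$.
\end{theorem}

Call this schedule the adversary. Define our \emph{surplus} and
\emph{deficit} by
\[
S=\sum_{j\in A}w_j(p_j-o_j),\qquad D=\sum_{j\in F}w_jo_j .
\]
The theorem states that $S\ge D$.

\paragraph{Outline of the proof}
A job fails only if the trial is busy with jobs of at least its class.
Since the trial is fast, the rescued value is much larger than the
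deficit. On the other hand, rescued jobs lie in overloaded intervals,
where the adversary leaves a fraction of the registered work undone. Up to
a term due to failed jobs, this work is our surplus. We thus obtain a lower
and an upper bound on $v(Q)$, and compare them.

\medskip
For a family $Y=(Y_i)$ of sets of times, indexed by the classes that
occur, put
\[
\Phi(Y)=m\sum_i2^{i+1}|Y_i| .
\]
If each job $j$ of a set $X$ has $I_j\subseteq Y_{c_j}$, the adversary does
at most $m|Y_i|$ work on the jobs of class $i$ in $X$. Hence
\begin{equation}\label{eq:adv}
\sum_{j\in X}w_jo_j\le\Phi(Y).
\end{equation}
Let $B_i$ be the union of the windows of the failed jobs of class $i$.
By~\eqref{eq:adv}, $D\le\Phi(B)$.

\subsection{Charging Failed Jobs to the Trial}

\begin{lemma}\label{lem:trial}
$v(Q)\ge(32q+1)\Phi(B)$.
\end{lemma}
\begin{proof}
Let $T_i$ be the set of times at which all $m$ trial machines run jobs of
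class at least $i$. At a time outside $T_i$, every eligible job of class
$i$ runs. A failed job $j$ runs in the trial for time less than
$p_j/z\le\eps\ell_j/4$. It is eligible throughout the first half of its
slot $q-1$, which has length $\eps\ell_j/2$. Hence
$|I_j\cap T_{c_j}|\ge\eps\ell_j/4$. Lemma~\ref{lem:cover} now gives
$|T_i|\ge\eps|B_i|/8$, so
\begin{equation}\label{eq:BT}
\Phi(B)\le8q\,\Phi(T).
\end{equation}

Next we bound the work that the trial wastes. At any time, at most $m$ jobs
of a given class are both started and eligible. Indeed, their number grows
only when an unstarted job of that class is selected, and then all started
eligible jobs of the class are selected too. A started job $j$ that fails
is eligible throughout the second half of its slot $q-1$. As above, that
half meets $T_{c_j}$ in measure at least $\eps\ell_j/4\ge\eps p_j/4$. Thus
the started failed jobs of class $i$ have total size at most $4qm|T_i|$.
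Over all classes, their value is at most $4q\,\Phi(T)$.

Finally, count each unit of trial work on a job $j$ as having value $w_j$.
If $i$ is the highest class with $t\in T_i$, the trial produces value at
rate at least $zm2^i$ at time $t$. The same time contributes to $\Phi(T)$
at rate at most $m2^{i+2}$. So all trial work has value at least
$z\,\Phi(T)/4$. Subtracting the wasted work and using~\eqref{eq:BT}, we get
\[
v(Q)\ge(z/4-4q)\,\Phi(T)\ge(33q-\tfrac12)\,\Phi(B)\ge(32q+1)\,\Phi(B).
\qedhere
\]
\end{proof}

\subsection{Charging Rescued Jobs to the Surplus}

\begin{lemma}\label{lem:surplus}
$v(Q)\le(8q+1)S+24q\,\Phi(B)$.
\end{lemma}
\begin{proof}
For each $j\in Q$, choose a $c_j$-overloaded interval containing $I_j$. Let
$U_i$ be the union of the intervals chosen for class $i$. Since
$Q\subseteq A$, inequality~\eqref{eq:adv} gives $v(Q)\le S+\Phi(U)$.

In an $i$-overloaded interval $I$ the adversary does at most $m|I|$ work.
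It therefore leaves undone more than $\eps m|I|$ of the registered jobs of
class at least $i$ with windows in $I$. By Lemma~\ref{lem:cover},
\[
m|U_i|\le2q\sum_{j\in Z,\;c_j\ge i}(p_j-o_j).
\]
Multiply by $2^{i+1}$ and sum over $i$. Since
$\sum_{i\le c_j}2^{i+1}\le4w_j$, we obtain
\[
\Phi(U)\le8q\sum_{j\in Z}w_j(p_j-o_j)\le8q\bigl(S+v(Z\cap F)\bigr).
\]
Lemma~\ref{lem:basic}(ii), applied to each connected component of $B_i$,
shows that the jobs of class $i$ in $Z\cap F$ have total size at most
$3m|B_i|$. Thus $v(Z\cap F)\le3\Phi(B)$, and the lemma follows.
\end{proof}

The two lemmas give $(8q+1)\Phi(B)\le(8q+1)S$. Hence $D\le\Phi(B)\le S$,
which proves Theorem~\ref{thm:gain}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:speed} and Theorem~\ref{thm:gain}, \PE{} is 1-competitive
in both models if $s\ge\sigma(N,q)+2z+2q$. Put $L=\log\log\xi\ge1$. As
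$\log N\le L+1$, the required speed is at most $(1+C'/q)L+C'q^2$ for an
absolute constant $C'\ge1$.

Choose $q=\max\{4,\lfloor s^{1/3}\rfloor\}$, which does not depend on $\xi$,
and let $C=(6C')^3$. If $s\ge L+CL^{2/3}$, then $s\ge C$ and
$s^{1/3}/2\le q\le s^{1/3}$. The required speed is then at most
$L+3C's^{2/3}$. For $s\le2L$ this is at most $L+6C'L^{2/3}\le s$. For
$s>2L$ it is at most $s/2+3C's^{2/3}\le s$, because $s\ge C$.
\end{proof}

With the fixed choice $q=4$, the algorithm needs to know neither $s$ nor
$\xi$, and it is 1-competitive at speed $O(\log\log\xi)$.

\section{General Cost Functions}\label{sec:general}

Now each job $j$ arrives with a nondecreasing cost function
$f_j\colon[r_j,\infty)\to\{0\}\cup[p_j,\xi p_j]$ in place of a deadline and
a density. Every job must be completed, and the goal is to minimize
$\sum_jf_j(\tau_j)$, where $\tau_j$ is the completion time of $j$.

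\begin{theorem}\label{thm:general}
For all $m$, all $\xi\ge4$ and all integers $q\ge4$, there is a
deterministic online algorithm with speed
$(1+O(1/q))\log\log\xi+O(\log q)$ whose cost is at most $8q+5$ times the
optimal cost with speed $1$.
\end{theorem}

\subsection{The Algorithm}

Let $N=\lfloor\log\xi\rfloor+1$. For each \emph{level} $i=0,\dots,N$, define
\[
d_{j,i}=\sup\bigl(\{r_j+p_j\}\cup\{t:f_j(t)<2^ip_j\}\bigr),
\qquad I_{j,i}=[r_j,d_{j,i}].
\]
These windows grow with $i$ and may be unbounded. In particular,
$d_{j,N}=\infty$. A bounded interval $I$ is now called
\emph{$i$-overloaded} if the jobs $j$ released so far with
$I_{j,i}\subseteq I$ have total size more than $(1+\eps)m|I|$. Level $i$ of
$j$ is \emph{covered} if $I_{j,i}$ lies in an $i$-overloaded interval. The
\emph{current level} of $j$ at time $t$ is its lowest level that is not
covered, and $I_j(t)$ is the window of that level. The current level never
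decreases. Define $\ell_j(t)$ and $g_j(t)$ as in
Definition~\ref{def:scheme}.

Job $j$ earns at rate $\gamma p_j/g_j(t)$ until it has earned $p_j$. Its
slots have endpoints $t_0=r_j$ and $t_{h+1}=t_h+\eps\ell_j(t_h)$. The work
earned in one slot becomes a piece whose window is the next slot, and the
pieces are executed by EDF. If $I_j(t)$ becomes unbounded, $j$ stops earning
and gets no further pieces. After its last piece, any remainder of such a
job runs on machines that EDF leaves idle. There is no trial.

\subsection{Analysis}

\paragraph{Speed}
Suppose that $j$ has a bounded window of length $\ell$ at some time
$t\ge r_j+(1-2\eps)\ell$. Its earlier windows were no longer, so its earlier
radii were no larger than those of this window. By~\eqref{eq:gamma},
\begin{equation}\label{eq:earned}
\text{$j$ has earned $p_j$ by time $r_j+(1-2\eps)\ell$.}
\end{equation}
In particular, a job earns only at times inside its current window. We thus
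have an earning scheme, in which the class of an earning job is its current
level at release, a number in $\{0,\dots,N-1\}$.

The scheme is prudent. To see this, suppose that $j$ has current level $i$
at time $t$ and that $I\supseteq I_j(t)$ is bounded. Then $I$ is not
$i$-overloaded at $t$. Any job $k$ that has a window of level at least $i$
inside $I$ also has $I_{k,i}\subseteq I$. Hence such jobs released by time
$t$ have total size at most $(1+\eps)m|I|$. Taking $t=r_j$ gives (P1).
Taking $j$ of the lowest current level among the earning jobs with windows
in $I$ gives (P2). Condition (P3) holds because $\ell_j$ is nondecreasing.

In the slot starting at $t_h$, the rate of $j$ is at most
$2\gamma p_j/\ell_j(t_h)$. So each piece of $j$ has size at most
$3\eps p_j$, while its window has length at least $\eps p_j$. By
Theorem~\ref{thm:load} and Lemma~\ref{lem:edf}, speed $\sigma(N,q)+6$
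suffices to finish all pieces on time.

\paragraph{Cost}
Let $\tau_j^*$ be the completion times in an optimal schedule, and let
$\OPT$ be its cost. Let $k$ be the final current level of $j$. We claim that
$\tau_j<d_{j,k}$. This is clear if $d_{j,k}=\infty$. Otherwise, put
$\ell=|I_{j,k}|$. By~\eqref{eq:earned}, the last slot in which $j$ earns
starts before $r_j+(1-2\eps)\ell$. Every slot of $j$ has length at most
$\eps\ell$, and the claim follows.

By the definition of $d_{j,k}$, either $f_j(\tau_j)<2^kp_j$ or
$\tau_j<r_j+p_j\le\tau_j^*$. If $k=0$, the first alternative means zero
cost. If $k\ge1$, level $k-1$ of $j$ is covered. So the cost of the
algorithm is at most
\[
\OPT+\sum_{i=0}^{N-1}2^{i+1}y_i ,
\]
where $y_i$ is the total size of the jobs whose level $i$ is eventually
covered.

For each such job choose an $i$-overloaded interval containing $I_{j,i}$,
and let $U_i$ be the union of these intervals. Let $e_i$ be the total size
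of the jobs with $\tau_j^*>d_{j,i}$. The optimum does at most $m|I|$ work in
an interval $I$, so Lemma~\ref{lem:cover} gives $e_i\ge\eps m|U_i|/2$. A job
counted in $y_i$ is either counted in $e_i$ or processed by the optimum
within $U_i$. Therefore $y_i\le e_i+m|U_i|\le(2q+1)e_i$. A job counted in
$e_i$ costs the optimum at least $2^ip_j$, so $\sum_i2^ie_i\le2\,\OPT$. Our
cost is thus at most $(1+4(2q+1))\,\OPT$, which proves
Theorem~\ref{thm:general}.

\section{Lower Bounds}\label{sec:lb}

An algorithm has \emph{loss ratio} $R\ge1$ if on every instance its expected
loss is at most $R$ times the optimal loss. Loss ratio $1$ is the same as
1-competitiveness.

\begin{theorem}\label{thm:lb}
Let $n\ge2$ be an integer, $R\ge1$ and $M=1+R\log n$. For every $m$ and in
both models, a randomized online algorithm with loss ratio $R$ on instances
with importance ratio at most $M^{n-1}$ has speed $s>\log n-4$.
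\end{theorem}

\paragraph{Outline of the proof}
As in Chrobak et al.~\cite{Chrobak}, densities grow geometrically with the
deadline and the input may stop at any time. This forces the algorithm to
process nearly all the work. To get leading constant $1$, we use every
integer window, with sizes that decrease harmonically in its length.

\begin{proof}
For all integers $0\le a<b\le n$, take $m$ jobs with window $[a,b]$, density
$M^{b-1}$ and size $1/((b-a+1)\ln2)$. For $t=1,\dots,n$, let $\mathcal J_t$
be the instance consisting of the jobs released before time $t$. The jobs
with deadline $b$ have total size $mH_b$, where
\[
H_b=\frac1{\ln2}\sum_{k=2}^{b+1}\frac1k,
\qquad \log b-1\le H_b\le\log(b+1).
\]

We claim that on $\mathcal J_t$ the adversary can complete all jobs with
deadline at least $t$. Put one copy of each on every machine. A set of jobs
is feasible on one machine if and only if, for every interval, the jobs
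with windows inside it have total size at most its length~\cite{Horn}. Our
windows have the form $[t-i,t-1+k]$ with $i,k\ge1$. It thus suffices to
check the intervals $[t-\alpha,t-1+\beta]$ with integers $\alpha,\beta\ge1$.
By concavity of the logarithm,
\[
\int_0^\alpha\!\!\int_0^\beta\frac{dy\,dx}{x+y}
=\alpha\ln\frac{\alpha+\beta}{\alpha}+\beta\ln\frac{\alpha+\beta}{\beta}
\le(\alpha+\beta)\ln2 .
\]
The integral over the cell $[i-1,i]\times[k-1,k]$ is at least $1/(i+k)$. For
$i=k=1$ it equals $2\ln2$, which exceeds $1/2$ by more than $\ln2$.
Therefore
\[
\sum_{i=1}^{\alpha}\sum_{k=1}^{\beta}\frac1{(i+k)\ln2}\le\alpha+\beta-1,
\]
which proves the claim. In both models, the optimal loss on $\mathcal J_t$
is consequently at most
\[
m\sum_{b<t}M^{b-1}H_b\le m\log n\cdot\frac{M^{t-1}}{M-1}
=\frac{mM^{t-1}}{R}.
\]

Let $u_t$ be the expected amount of work with deadline $t$ that the
algorithm leaves undone at time $t$ on $\mathcal J_n$. The instances
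$\mathcal J_t$ and $\mathcal J_n$ agree before time $t$. So the expected
loss on $\mathcal J_t$ is at least $M^{t-1}u_t$, and the loss ratio forces
$u_t\le m$. Counting the expected work done on $\mathcal J_n$ during
$[0,n]$, we get
\[
smn\ge\sum_{t=1}^n(mH_t-m)\ge m(\log(n!)-2n)\ge mn(\log n-\log e-2).
\]
Hence $s>\log n-4$.
\end{proof}

\begin{corollary}\label{cor:tradeoff}
Let $R\ge1$ and $K=\log\xi/\log(2R)$. As $K\to\infty$, the speed needed for
loss ratio $R$ is at least $\log K-\log\log\log K-O(1)$ and at most
$\log K+O((\log K)^{2/3})$.
\end{corollary}
\begin{proof}
For the lower bound, take $n=\lfloor K/(1+\log\log K)\rfloor$ in
Theorem~\ref{thm:lb}. Then $M\le2R\log K\le(2R)^{1+\log\log K}$, so
$M^{n-1}\le\xi$.

For the upper bound, if $R\ge2$, round the densities down to powers of $R$.
This reduces the loss of every schedule by a factor between $1$ and $R$. If
$R<2$, leave the densities unchanged. In both cases $N\le2K+2$ classes
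occur. Apply Lemma~\ref{lem:speed} and Theorem~\ref{thm:gain} with
$q=\max\{4,\lceil(\log K)^{1/3}\rceil\}$.
\end{proof}

The case $R=1$ gives the lower bound in Theorem~\ref{thm:main}. Loss in the
standard model is the cost given by functions that jump from $0$ to $w_jp_j$
just after $d_j$. Hence, for fixed $\delta>0$, no algorithm with speed
$(1-\delta)\log\log\xi$ has a ratio bounded independently of $\xi$ for
general cost functions. The leading constant in
Theorem~\ref{thm:general} is therefore optimal as well.

\end{document}
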